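\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\COO}[1]{\overline{\mathcal{O}_{#1}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\unr}{\mathrm{unr}}

\begin{document}

\title[Rational smoothness of spherical orbit closures]{Criteria for rational smoothness of orbit closures of arbitrary spherical subgroups}
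\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a spherical subgroup of a connected reductive complex group $G$. We prove that the closure of an $H$-orbit in the flag variety of $G$ is rationally smooth if and only if its virtual Poincar\'e polynomial is palindromic. In fact a single linear identity among orbit counts decides the matter. It is the equality case of an averaged form of Deodhar's inequality. We also give a local criterion in terms of weighted Bruhat graphs.

This extends the theorems of Carrell and Peterson on Schubert varieties, and those of Hultman on certain symmetric subgroups, with no hypothesis on $H$. If $H$ contains a maximal torus of $G$, it follows that an orbit closure is rationally smooth exactly when each fixed point lies on as many invariant curves as the dimension.
\end{abstract}

\maketitle

\section{Introduction}
Consider a connected reductive group $G$ over $\C$, with flag variety $X=G/B$, Weyl group $W$ and set of simple reflections $S$. Let $H\subseteq G$ be a {\em spherical} subgroup, that is, a closed subgroup with finitely many orbits in $X$. Borel subgroups and symmetric subgroups are examples. We take $H$ to be connected; Remark \ref{re:disconnected} removes this assumption. Fix a maximal torus $T$ of $H$.

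The orbits $\OO_u$ are indexed by a poset $V$, ordered by containment of closures. Write $l(u)=\dim\OO_u$, and let $r(u)$ be the dimension of a maximal torus in the stabiliser of a point of $\OO_u$. If $l_0$ is the dimension of the flag variety of $H$, put
\[
\rho(u)=l(u)-l_0,\qquad k(u)=\dim T-r(u),\qquad
F_w(q)=\sum_{u\le w}q^{\rho(u)-k(u)}(q-1)^{k(u)}.
\]
Up to a palindromic factor which depends only on $H$, the polynomial $F_w$ is the virtual Poincar\'e polynomial of $\COO{w}$. Our main result, Theorem \ref{th:main}, says that $\COO{w}$ is rationally smooth if and only if $F_w$ is palindromic. More sharply, the inequality
\begin{equation}\label{eq:main}
\sum_{u\le w,\ k(u)=0}\bigl(\rho(w)-2\rho(u)\bigr)\ \le\ 2\,\bigl|\{u\le w\mid k(u)=1\}\bigr|
\end{equation}
always holds, and it is an equality if and only if $\COO{w}$ is rationally smooth. We also define a weighted Bruhat graph whose degrees determine the rationally smooth locus (Theorem \ref{th:local}). For rational smoothness of the whole closure, only the vertices with $k(u)=0$ matter. These are the orbits that contain $T$-fixed points.

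For $H=B$ these are the criteria of Carrell and Peterson \cite{CP}. Hultman \cite{hultman} extended them to the connected symmetric subgroups whose orbits are indexed by twisted identities. This covers the diagonal case and types $A\,II$, $D\,II$ and $E\,IV$. There, $k$ vanishes identically, all equivariant local systems are trivial, and $F_w$ is the rank generating function of a Bruhat interval. For other symmetric subgroups, necessary degree conditions were found by Springer \cite{springer} and Brion \cite{brion99}. For classical symmetric pairs, their sufficiency has been studied case by case, through pattern avoidance, by McGovern and Trapa \cite{MT} and McGovern; see the survey \cite{mcgovern}. Our results treat all symmetric pairs, and all other spherical pairs, uniformly.

The proofs in \cite{CP,hultman} deduce from rank symmetry that every vertex has the right degree, and then induct down the poset. In general the count only sees the orbits with $k(u)=0$, whereas a maximal singular orbit may have any value of $k$. We proceed in two steps instead.

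First, the hard Lefschetz theorem is applied to the determinant of the equivariant homology of $\COO{w}$. This gives \eqref{eq:main}, and shows that equality forces Poincar\'e duality. The argument is an equivariant relative of that of Bj\"orner and Ekedahl \cite{BE}.

Second, we show that Poincar\'e duality implies rational smoothness. Duality splits ordinary cohomology off intersection cohomology. We make the resulting idempotent act on all stalks, compatibly with the Hecke algebra, and deduce that it is the identity. The guiding idea is that intersection cohomology should be indecomposable. It comes from the full faithfulness theorems of Soergel \cite{soergel} and Ginzburg \cite{ginzburg} for Schubert varieties, and of Bezrukavnikov and Vilonen \cite{BV} for symmetric subgroups. We do not use those theorems, nor attractive slices.

\begin{remark}
Finiteness of the number of orbits is not enough for the second step. The surface $x^2w=y^2z$ in $\mathbb{P}^3$ has finitely many orbits under a torus, and its virtual Poincar\'e polynomial is $(q+1)^2$. It has two branches at a general point of a line, so it is not rationally smooth.
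\end{remark}

Section \ref{se:hecke} sets up the sheaves and the Hecke module. In Section \ref{se:restriction} we normalise $H$ and study the orbits with $r(u)=0$. Bruhat graphs and the first step occupy Section \ref{se:BG}. The second step and the main theorem are in Section \ref{se:main}. Section \ref{se:fixed} restates the criterion in terms of torus fixed points.

\section{Intersection cohomology and the Hecke module}\label{se:hecke}
Sheaves have complex coefficients and lie in the $H$-equivariant derived category \cite{BL}. We use weights, the decomposition theorem, and the hard Lefschetz theorem and Hodge--Riemann relations for intersection cohomology \cite{BBD,saito}. The {\em virtual Poincar\'e polynomial} of a graded mixed Hodge structure $A$ is $\sum_{i,j}(-1)^i\dim\mathrm{Gr}^W_jA^i\,q^{j/2}$. That of a variety refers to cohomology with compact supports. The equivariant cohomology rings of a point are written $H_T^*$, $H_H^*$.

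The stabiliser $H_y$ of $y\in X$ lies in a Borel subgroup. It is thus the semidirect product of a diagonalisable group $D_y$ and a connected unipotent group. Put $T_y=D_y^\circ$. A {\em pair} $p$ is an orbit together with an irreducible equivariant local system on it, or equivalently a character of $D_y/T_y$. It is {\em trivial} if the local system is. For a complex $E$, let $E_y$ be its stalk cohomology at $y$, and let $E_p\subseteq E_y$ be the isotypic part given by $p$. Let $P_H(q)$ be the Poincar\'e polynomial of the flag variety of $H$.

\begin{lemma}\label{le:orbit}
The virtual Poincar\'e polynomial of $\OO_u$ is $P_H(q)q^{\rho(u)-k(u)}(q-1)^{k(u)}$. The Hilbert series of $H_T^*(\OO_u)$ is $P_H(q)(1-q)^{-r(u)}$, where $q$ has degree two. The local system of a nontrivial pair has no cohomology. If $k(u)=0$, the only pair on $\OO_u$ is the trivial one.
\end{lemma}
\begin{proof}
The map $H/T_y\to H/H_y$ is an affine space bundle followed by a covering with group $D_y/T_y$. This group acts on $H/T_y$ through the connected group $C_H(T_y)$, hence trivially on cohomology. Moreover, $H/T_y$ is a principal bundle over $H/T$ under a torus of dimension $k(u)$, if we arrange $T_y\subseteq T$. This gives the first and third claims. The second follows from $H_T^*(\OO_u)=H_T^*\otimes_{H_H^*}H_{T_y}^*$. If $T_y=T$, then $D_y$ consists of semisimple elements of $C_H(T)$, so $D_y=T$.
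\end{proof}

For $J\subseteq S$, let $\pi_J:X\to G/P_J$ be the projection. An {\em $s$-line} is a fibre $\Lambda\cong\mathbb{P}^1$ of $\pi_s$. A {\em gallery} is a sequence of points in which consecutive ones lie on a common line. The stabiliser of $\Lambda$ in $H$ has an open orbit $\Lambda^\circ$ in $\Lambda$. Points of $\Lambda^\circ$, their $H$-orbits and the pairs on these are {\em upper}; the other points of $\Lambda$, with their orbits and pairs, are {\em lower}. Pick $y_1\in\Lambda^\circ$. There are four types of lines \cite{RS,knop,brion01}.
\begin{itemize}
\item[(G)] $\Lambda^\circ=\Lambda$. We put $y_0=y_1$.
\item[(U)] There is one lower point $y_0$, and we may take $D_{y_0}=D_{y_1}$.
\item[(T)] There are two lower points $y_0,y_\infty$, in different $H$-orbits.
\item[(N)] There are two lower points $y_0,y_\infty$, in the same $H$-orbit.
\end{itemize}
Passing from a lower orbit to the upper one {\em raises} it. This increases $l$ by one. It preserves $r$ in type U and decreases $r$ by one in types T and N. Every orbit except the open orbit $\OO_o$ can be raised.

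An upper pair is {\em $s$-ramified} if its local system is nontrivial on $\Lambda^\circ$. This can only happen in types T and N. The unramified upper pairs are those pulled back from $\pi_s(Hy_1)$. In type U, an upper and a lower pair are {\em partners} if they are pulled back from the same local system. In type T we use the same word for pairs on the two lower orbits. In both cases, partnership is a bijection.

Let $\IC_p$ be the intersection complex of $p$, normalised so that the local system sits in degree and weight zero. Let $\K$ be the category of finite direct sums of even shifts of these complexes, and put $\Theta_J=\pi_J^*\pi_{J*}$. For symmetric subgroups, the next statement is due to Lusztig and Vogan \cite{LV}; see also Mars and Springer \cite{MS}. We include a proof in the generality needed here.

\begin{proposition}\label{pr:parity}
The stalk $\mathcal{H}^i(\IC_p)_y$ is pure of weight $i$ and vanishes for odd $i$. Moreover, $\Theta_s\K\subseteq\K$.
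\end{proposition}
\begin{proof}
We use descending induction on $l(u)$, where $y\in\OO_u$, for all $p$ at once. Let $E=\IC_p$, with $p$ on $\OO_v$. We may assume $u<v$ and $i<l(v)-l(u)$. Choose an $s$-line $\Lambda$ on which $y$ is lower. If $E$ is a pullback under $\pi_s$, then $E_y=E_{y_1}$ and we are done. Otherwise $\pi_{s*}E[l(v)]$ is perverse \cite[4.2.6]{BBD}, and it is pure and semisimple.

A summand of $\pi_{s*}E$ that contributes to $H^i(\Lambda,E)$ is then the intersection complex of an orbit $\OO'$ of dimension greater than $l(u)$. It starts in degree and weight $l(v)-\dim\OO'$. By induction, the cohomology of $E$ on a line over $\OO'$ has only even weights, so this number is even. Pull the summand back to $X$ and apply the induction hypothesis at $y_1$. We find that $H^i(\Lambda,E)$ is pure of weight $i$, and zero for odd $i$.

Now consider the exact sequence
\[
H^i(\Lambda,E)\to H^i(\Lambda\setminus\Lambda^\circ,E)\to H_c^{i+1}(\Lambda^\circ,E).
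\]
The last term is built from $H_c^1(\Lambda^\circ,\mathcal{H}^iE)$ and $H_c^2(\Lambda^\circ,\mathcal{H}^{i-1}E)$. These local systems have finite monodromy, and only their constant parts contribute. By induction the weights of the last term are even and at least $i$. The same then holds for $\mathcal{H}^i(E)_y$, whose weights are at most $i$ since $E$ is pure. This proves the first claim.

Finally, $\Theta_sE$ is pure and its stalks have only even weights. Its simple summands therefore occur with even shifts.
\end{proof}

For $E\in\K$, it follows that $H^*(\Lambda,E)$ is even. The long exact sequence just used therefore breaks up into
\begin{gather}
0\to E_{y_1}[-2]\to H^*(\Lambda,E)\to E_{y_0}\to0\qquad\text{(types G, U)},\label{eq:U}\\
0\to E_{y_1}^\unr[-2]\to H^*(\Lambda,E)\to E_{y_0}\oplus E_{y_\infty}\to E_{y_1}^\unr\to0\qquad\text{(types T, N)}.\label{eq:T}
\end{gather}
Here $E_{y_1}^\unr$ is the sum of the $E_p$ over the unramified upper pairs. The space $H^*(\Lambda,E)$ is the stalk of $\Theta_sE$ at any point of $\Lambda$. The first map in each sequence is induced by the adjunction $\id[-2]\to\Theta_s$. The last map in \eqref{eq:T} is the difference of the two generisation maps; in type N it is $D_{y_1}$-equivariant after a twist by the sign character. Both sequences have $T_{y_1}$-equivariant versions, consisting of free modules.

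Let $\B$ be the category of direct sums of even shifts of intersection complexes of $G$-orbit closures in $X\times X$. It acts by convolution, and it contains the functors $\Theta_J$. Each object is a summand of a sum of shifted products of the $\Theta_s$, so $\B$ preserves $\K$. The split Grothendieck ring of $\B$ is the Hecke algebra. We denote its standard basis by $h_x$, $x\in W$, so that $[\Theta_s]=h_s+1$ and $h_s^2=(q-1)h_s+q$.

Let $\M$ be the free $\Z[q,q^{-1}]$-module on the set of pairs, and write $m_p$ for the coordinates of $m\in\M$. For $E\in\K$, let $\ch(E)_p$ be the graded dimension of $E_p$. By unitriangularity, $\ch$ identifies the split Grothendieck group of $\K$ with $\M$. Thus $\M$ is a Hecke module, as in \cite{LV,MS}, and the matrix of $[\Theta_s]$ is read off from the isotypic parts of \eqref{eq:U} and \eqref{eq:T}. For partners $p_0$ (lower) and $p_1$ (upper) of type U,
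\begin{equation}\label{eq:partner}
h_sp_0=p_1,\qquad (h_sm)_{p_0}=q\,m_{p_1}.
\end{equation}
In every type, $[\Theta_s]$ increases the dimension of a pair $p$ by at most one. The terms of $[\Theta_s]p$ of larger dimension have coefficient $1$, and there is at least one if $p$ is lower.

\section{Normalising the subgroup}\label{se:restriction}
The orbits in $X$ do not change if we pass to the adjoint group, or replace $H$ by $N_G(H)^\circ$; see \cite[\S1]{brion01}. When proving a statement about the varieties $\COO{w}$ alone, we may therefore assume the following.

\begin{hypothesis}\label{hy:H}
The group $G\neq1$ is adjoint, and $N_G(H)/H$ is finite.
\end{hypothesis}

We assume it throughout this section. It implies $T\neq1$, since a unipotent spherical subgroup is normalised by a Borel subgroup. Call an orbit $\OO_u$, its points and its pairs {\em full} if $r(u)=0$. Every line through a full point either has type U, or has type T or N with that point upper. Full orbits need separate attention because equivariant localisation does not see them.

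Suppose, for the rest of the section, that full orbits exist. Then $\OO_o$ is full. Let $\Delta$ be the set of simple roots, and let $\Xi$ be the lattice of weights of $B$-eigenfunctions in $\C(G/H)$. Fullness means that $\Xi$ has finite index in $\Z\Delta$. In particular, the stabiliser of the open $B$-orbit in $G/H$ is $B$. Let $\Sigma\subset\Xi$ be the set of spherical roots. A $B$-stable prime divisor $D$ in $G/H$ corresponds to an $H$-stable prime divisor in $X$, and its valuation gives a linear form $\nu_D:\Xi\to\Z$. In this situation, the structure theory of spherical varieties says the following; \cite[\S30]{timashev} is a general reference.
\begin{itemize}
\item[(a)] The set $\Sigma$ is a basis of $\mathbb{Q}\Delta$. Up to positive scalars, it is a simple system for a reflection subgroup $W_\Sigma\subseteq W$ \cite{brion90}. By the table of spherical roots, each element of $\Sigma$ has the form $\alpha$, $2\alpha$ or $\alpha+\beta$, where $\alpha,\beta\in\Delta$ are adjacent. (The other entries of the table force $\Xi$ to lie in a hyperplane.)
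\item[(b)] The group $W$ acts on the set of full orbits. A simple reflection $s$ exchanges the two orbits on an $s$-line of type U, and fixes the upper orbit on an $s$-line of type T or N. The stabiliser of $o$ is $W_\Sigma$ \cite{knop}.
\item[(c)] A general $s_\alpha$-line has type T if and only if $\alpha\in\Sigma$. The two divisors it meets then satisfy $\nu_{D}+\nu_{D'}=\alpha^\vee$, and both forms are nonpositive on $\Sigma\setminus\Delta$. It has type N if and only if $2\alpha\in\Sigma$. The divisor it meets then has $\nu_D=\alpha^\vee/2$, so $\alpha^\vee$ is even on $\Xi$ \cite{luna}.
\end{itemize}

\begin{lemma}\label{le:unramified}
If $\alpha+\beta\in\Sigma$ with $\alpha\ne\beta$ in $\Delta$, then no pair on $\OO_o$ is $s_\alpha$-ramified.
\end{lemma}
\begin{proof}
We may assume that $\alpha$ or $2\alpha$ belongs to $\Sigma$. Let $D$ be a divisor as in (c). On the open $B$-orbit in $G/H$, the local system of a pair is spanned by $f^{1/n}$, where $f$ is an eigenfunction of weight $n\chi$ and $\chi\in\Z\Delta$. Its monodromy around $D$ is $\exp(2\pi i\,\nu_D(\chi))$. We must show that $\nu_D$ is integral on $\Z\Delta$.

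Let $\Delta_2=\{\gamma\in\Delta\mid2\gamma\in\Sigma\}$. The spherical roots which are sums of two distinct simple roots are the edges of a forest on $\Delta$. Since $\Sigma$ is a basis, each tree contains a vertex in $\Sigma\cup\Delta_2$. Hence $\Sigma\cup\Delta_2$ generates $\Z\Delta$, and it suffices to consider $\nu_D(\gamma)$ for $\gamma\in\Delta_2$.

By (a), $\langle\alpha^\vee,\alpha+\beta\rangle\le0$, so $\alpha$ and $\beta$ are joined by a multiple bond. Suppose $\gamma\in\Delta_2$ is adjacent to $\alpha$. Linear independence of $\Sigma$ gives $\gamma\ne\beta$, so $\gamma\perp\beta$. Then $\langle\gamma^\vee,\alpha\rangle=\langle\gamma^\vee,\alpha+\beta\rangle$ is even by (c). This produces a second multiple bond at $\alpha$, which is impossible. Thus either $\gamma=\alpha$ or $\gamma\perp\alpha$. By (c), $\nu_D(\gamma)=1$ in the first case and $\nu_D(\gamma)=0$ in the second.
\end{proof}

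Let $W^\Sigma$ be the set of $x\in W$ such that $x\Sigma$ consists of positive multiples of positive roots. It is a set of representatives for $W/W_\Sigma$, and it is closed under taking suffixes of reduced words. For $x\in W^\Sigma$, either $\alpha$ is proportional to $x\sigma$ for some $\sigma\in\Sigma$, in which case $s_\alpha$ fixes $x\cdot o$, or $s_\alpha x\in W^\Sigma$.

A full orbit of codimension $n$ is raised to $\OO_o$ by $n$ steps of type U. It therefore equals $x\cdot o$ for a unique $x\in W^\Sigma$, and $\ell(x)\le n$. A simple reflection changes the dimension by at most one, so $\ell(x)=n$. Thus every reduced word of $x$ raises $x\cdot o$ to $o$ by steps of type U. It carries a pair $p$ on this orbit, through partners, to the pair $p^\circ=h_{x^{-1}}p$ on $\OO_o$.

Consider an $s_\alpha$-line of type T or N with full upper orbit $x\cdot o$, where $x\in W^\Sigma$. Then $\alpha$ is proportional to $x\sigma$ for some $\sigma\in\Sigma$. Let $I\subseteq S$ be the support of $\sigma$. The line is {\em basic} if $x\in W_I$.

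\begin{lemma}\label{le:transport}
Let $\Lambda$ be an $s$-line of type T or N with full upper orbit. There exist a basic $s'$-line $\Lambda'$ and $z\in W$ with $h_sh_z=h_zh_{s'}$ such that a reduced word of $z$ raises the orbits meeting $\Lambda$, by steps of type U, bijectively to those meeting $\Lambda'$.
\end{lemma}
\begin{proof}
Write $x=zv$ with $v\in W_I$ and $z$ minimal in $zW_I$. Then $v\in W^\Sigma$. Since $z$ keeps the positive roots of $W_I$ positive, and $zv\sigma$ is proportional to a simple root, so is $v\sigma$. Let $s'\in I$ be the corresponding reflection. Then $sz=zs'>z$, and the $s'$-lines through $\OO_{v\cdot o}$ are basic.

For $A\subseteq X$, let $A^z$ be the variety of galleries without repetitions which start in $A$ and follow a fixed reduced word of $z$. If $A$ is an orbit, that word raises it by steps of type U if and only if $A^z$ is a single orbit on which the endpoint map $A^z\to X$ is injective. This follows by induction on $\ell(z)$ from the list of types.

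Because $sz=zs'>z$, relative position $z$ matches the points of an $s$-line bijectively with those of an $s'$-line. The endpoint map $(H\Lambda)^z\to H\Lambda'$ is therefore a map of $\mathbb{P}^1$-bundles which is bijective on each fibre. It sends $(\OO_{x\cdot o})^z$ bijectively to $\OO_{v\cdot o}$, and these sets are dense in each fibre. Hence it is bijective. If $A$ is a lower orbit, then $A^z$ is irreducible, and it maps into the disjoint union of the lower orbits of $\Lambda'$. It thus maps bijectively to one of them.
\end{proof}

The lemma gives a bijection $p\mapsto p'$ between the pairs on the two lines. By \eqref{eq:partner},
\begin{equation}\label{eq:transport}
(h_zm)_p=q^{\ell(z)}m_{p'}\qquad(m\in\M).
\end{equation}
In particular, this bijection identifies the matrices of $[\Theta_s]$ and $[\Theta_{s'}]$, so it respects partners.

Given a pair $p^\circ$ on $\OO_o$, let $J$ be the set of all $s$ for which it is not $s$-ramified. Let $Z(p^\circ)$ be a fibre of $\pi_J$ which meets $\OO_o$; these fibres are all conjugate under $H$. A full pair $p$ on $x\cdot o$, $x\in W^\Sigma$, is {\em visible} if $x\in W_J$, where $J$ is the set attached to $p^\circ$.

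\begin{lemma}\label{le:visible}
Let $E\in\K$.
\begin{itemize}
\item[(i)] The local system of $p^\circ$ is pulled back from $\pi_J(\OO_o)$.
\item[(ii)] If $p$ is visible, restriction to a point gives a surjection $H^*(Z(p^\circ),E)\to E_p$.
\item[(iii)] If $p$ is an unramified upper pair on a basic line $\Lambda$, then $p$ is visible, and we may take $Z(p^\circ)\supseteq\Lambda$.
\item[(iv)] If $\Lambda$ is basic, then $H^*(\Lambda,E)$ surjects onto each of $E_{y_0}$ and $E_{y_\infty}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) An $H$-stable prime divisor which meets $\pi_J^{-1}\pi_J(\OO_o)$ is not a union of fibres of $\pi_J$. Its dense orbit is thus raised to $\OO_o$ by some $s\in J$, so the monodromy around it is trivial. The local system therefore extends to the smooth variety $\pi_J^{-1}\pi_J(\OO_o)$. It descends because the fibres are simply connected.

(ii) The restriction of $E$ to the general fibre $Z=Z(p^\circ)$ is a direct sum of shifted simple perverse sheaves. By (i), $E_{p^\circ}$ lies in the stalk of the constant summands, which settles the case $p=p^\circ$. Suppose the claim holds for $p_1$, and let $p_0$ be its lower partner on an $s$-line in $Z$. By \eqref{eq:U}, the composite
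\[
H^*(Z,\Theta_sE)\to(\Theta_sE)_{p_1}=(\Theta_sE)_{p_0}\to E_{p_0}
\]
is surjective. It factors through $H^*(Z,E)$ by way of the adjunction $\Theta_s\to\id$.

(iii) If $|I|=1$, then $x=1$ and $I\subseteq J$ by definition. If $|I|=2$, then $I\subseteq J$ by Lemma \ref{le:unramified}.

(iv) By (ii) and (iii), $H^*(\Lambda,E)$ surjects onto $E_{y_1}^\unr$. This map factors through each of the two generisation maps, so both are surjective. Now apply \eqref{eq:T}.
\end{proof}

\section{Weighted Bruhat graphs}\label{se:BG}
In this section $H$ is again any connected spherical subgroup. Fix $Y=\COO{w}$, of dimension $d$, and let $\I$ be the intersection complex of its trivial pair. There are mutually dual morphisms
\[
\C_Y\xrightarrow{\ a\ }\I\xrightarrow{\ b\ }\omega_Y[-2d](-d),
\]
where $\omega_Y$ is the dualising complex and $ba$ is the fundamental class. Let $C$ be the cone of $a$. Its stalks are the even spaces $\I_y/\C$, $y\in Y$, and $Y$ is rationally smooth on an open set exactly when $C$ vanishes there.

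For $u\le v$, let $j_v$ be the inclusion of $\OO_v$. Define $Q_{u,v}$ by requiring $q^{l(v)-l(u)}Q_{u,v}(q^{-1})$ to be the virtual Poincar\'e polynomial of the stalk of $Rj_{v*}\C$ at a point of $\OO_u$.

\begin{definition}
The {\em Bruhat graph} $\BG(w)$ has vertex set $\{u\in V\mid u\le w\}$. Two vertices $u<v$ are joined by an edge of weight $Q'_{u,v}(1)$. The {\em degree} of $u$ is
\[
\deg_w(u)=\rho(u)+\sum_{u<v\le w}Q'_{u,v}(1).
\]
\end{definition}

In the setting of \cite{hultman}, the $Q_{u,v}$ are the polynomials of the same name. It is shown there that the weights are $0$ or $1$, and that $u$ has $\rho(u)$ lower neighbours. So we recover that graph and its degrees.

Let $L_u(q)$ be the virtual Poincar\'e polynomial of the stalk of $\omega_Y[-2d](-d)$ at a point of $\OO_u$. Let $L_u^0(q)$ be the contribution of the trivial pair. This complex is an iterated extension of the complexes $Rj_{v*}\C[2l(v)-2d](l(v)-d)$ for $v\le w$. By Laumon's theorem \cite{laumon}, $Rj_{v*}\C$ and $j_{v!}\C$ have the same class in the Grothendieck group of constructible sheaves. Hence $Q_{u,v}(1)=\delta_{u,v}$, $L_u^0(1)=1$, and
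\begin{equation}\label{eq:L}
L_u(q)=q^{d-l(u)}\sum_{u\le v\le w}Q_{u,v}(q^{-1}),\qquad L_u'(1)=\rho(w)-\deg_w(u).
\end{equation}
The local criterion now follows by differentiation at $q=1$, as in \cite{CP,hultman}.

\begin{theorem}\label{th:local}
Let $u\le w$. Then $\COO{w}$ is rationally smooth at $\OO_u$ if and only if $\deg_w(v)=\rho(w)$ whenever $u\le v\le w$.
\end{theorem}
\begin{proof}
The orbits $\OO_v$, $u\le v\le w$, form the smallest $H$-stable open neighbourhood of $\OO_u$ in $Y$. If it is rationally smooth, then $L_v=1$ for all such $v$, and \eqref{eq:L} applies.

Otherwise, take $v$ in this interval maximal with $C|_{\OO_v}\ne0$, and put $n=d-l(v)$. By Proposition \ref{pr:parity}, the stalk of $C$ there has virtual Poincar\'e polynomial $\sum_{2i<n}c_iq^i$, with $c_i\ge0$ not all zero. Near $\OO_v$ the complex $C$ is supported on $\OO_v$. Since $b$ is dual to $a$, we get $L_v=1+\sum c_i(q^i-q^{n-i})$. Thus $L_v'(1)<0$, and $\deg_w(v)>\rho(w)$.
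\end{proof}

Compute the homology of $Y$ from $\omega_Y$, one orbit at a time. Using Lemma \ref{le:orbit} and cancelling $P_H$, we obtain
\[
q^{\rho(w)}F_w(q^{-1})=\sum_{u\le w}q^{\rho(u)-k(u)}(q-1)^{k(u)}L_u^0(q).
\]
We have $L_u^0=L_u$ when $k(u)=0$, so differentiation gives
\begin{equation}\label{eq:average}
2F_w'(1)-\rho(w)F_w(1)=\sum_{u\le w,\ k(u)=0}\bigl(\deg_w(u)-\rho(w)\bigr).
\end{equation}
By the definition of $F_w$, this number is also the right hand side of \eqref{eq:main} minus the left hand side. The next theorem thus proves \eqref{eq:main}, and says that Deodhar's inequality holds on average. We say that $Y$ satisfies {\em Poincar\'e duality} if cap product with $[Y]$ is an isomorphism $H^*(Y)\to H_{2d-*}(Y)$.

\begin{theorem}\label{th:inequality}
We have $2F_w'(1)\ge\rho(w)F_w(1)$. If equality holds, then $Y$ satisfies Poincar\'e duality.
\end{theorem}
\begin{proof}
Let $R=H_T^*$, with augmentation ideal $\m$. Put $M=H_T^*(Y,\I)$ and $N=H_T^*(Y,\omega_Y[-2d])$. The space $IH^*(Y)$ is a stalk of $\Theta_S\I$, hence even. So $M$ is free and $M/\m M=IH^*(Y)$.

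If the $!$-restrictions of a complex to all orbits are even, then so is its $T$-equivariant cohomology, and its Hilbert series is a sum over the orbits. We apply this three times. For the dual of $C$, it shows that $M\to N$ is surjective. For the dualising complex of $X\setminus Y$, it shows that $N$ embeds in the equivariant homology of $X$, so $N$ is torsion free. For $\omega_Y$, together with Lemma \ref{le:orbit}, it shows that $N$ has Hilbert series
\[
g(q)/(1-q)^{\dim T},\qquad g(q)=P_H(q)q^{\rho(w)}F_w(q^{-1}).
\]

The rank of $N$ is $n=g(1)$. Being torsion free, $N$ is locally free in codimension one. A graded free resolution then shows that $\det N=(\bigwedge^nN)^{\vee\vee}$ is free on one generator, of degree $2g'(1)$. Consider the natural map
\[
\phi:\textstyle\bigwedge^nM\to\det N\cong R.
\]
Let $j$ be maximal such that its image lies in $\m^j$. It induces a nonzero map $\bar\phi:\bigwedge^nIH^*(Y)\to\m^j/\m^{j+1}$, which vanishes outside degree $2g'(1)+2j$.

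Let $\eta$ be the equivariant Chern class of an ample line bundle. It acts on exterior powers as a derivation, and on $\det N$ as multiplication by an element of $\m$. Hence $\bar\phi\circ\eta=0$. By the hard Lefschetz theorem, $\bigwedge^nIH^*(Y)$ is an $\mathfrak{sl}_2$-module centred in degree $nd$, and $\eta$ is surjective onto all higher degrees. Therefore
\[
2j\le nd-2g'(1)=P_H(1)\bigl(2F_w'(1)-\rho(w)F_w(1)\bigr),
\]
which proves the inequality.

Suppose equality holds. Then $j=0$, so $\det N$ is generated by the exterior product of $n$ homogeneous elements of $N$. By Cramer's rule they form a basis of $N$. As $N$ is free, $N/\m N$ is the ordinary homology of $Y$, and $IH^*(Y)$ surjects onto it. Dually, $A=H^*(Y)$ is an $\eta$-stable subspace of $IH^*(Y)$. Its dimension is $n$, and the degrees of a homogeneous basis add up to $nd$.

The line $\bigwedge^nA$ thus has weight zero and is killed by $\eta$, so it is $\mathfrak{sl}_2$-invariant. Hence $A$ is an $\mathfrak{sl}_2$-submodule. It is also a Hodge substructure. By the Hodge--Riemann relations, the intersection form is nondegenerate on $A$. This is Poincar\'e duality.
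\end{proof}

\section{A criterion for rational smoothness}\label{se:main}
We keep the notation $Y,\I,a,b,C$. Most of this section is devoted to the following statement.

\begin{proposition}\label{pr:PD}
If $Y$ satisfies Poincar\'e duality, then it is rationally smooth.
\end{proposition}

We argue by induction on $\dim X$, for all $G$ and $H$ at once, and we may impose Hypothesis \ref{hy:H}. Assume that $Y$ satisfies Poincar\'e duality. Then $H^*(Y)$ embeds in $IH^*(Y)$, so it is even. Hence duality also holds equivariantly, for every torus in $H$. The first lemma includes a case of the theorem of Chang and Skjelbred \cite{CS} that fixed point sets inherit duality.

\begin{lemma}\label{le:invert}
Let $\zeta\in H_H^*$ be homogeneous of positive degree. Then $ba$ becomes an isomorphism when $\zeta$ is inverted.
\end{lemma}
\begin{proof}
Take $0\ne\xi\in\operatorname{Lie}T$. Let $T'$ be the smallest subtorus whose Lie algebra contains $\xi$, and put $Y'=Y^{T'}$. Work $T$-equivariantly, and invert the homogeneous elements of $H_T^*$ which do not vanish at $\xi$. By the localisation theorem, $\C_Y\to\C_{Y'}$ and $\omega_{Y'}\to\omega_Y$ become isomorphisms. So $ba$ becomes a morphism $\epsilon:\C_{Y'}\to\omega_{Y'}[-2d]$. It is bijective on localised equivariant cohomology, both for $T$ and for $T'$.

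Let $Y''$ be a connected component of $Y'$. The torus $T'$ acts trivially on it. After extending scalars to the fraction field of $H_{T'}^*$, we see that $H_*(Y'')$ is a cyclic $H^*(Y'')$-module. The socle of $H^*(Y'')$ is therefore one-dimensional. Each irreducible component of $Y''$ contributes the class of a general point to the socle. These classes are independent, being dual to the fundamental classes of the components. So $Y''$ is irreducible and satisfies Poincar\'e duality.

The components of $X^{T'}$ are flag varieties of the proper Levi subgroup $C_G(T')$. The connected group $C_H(T')$ has finitely many orbits in them, since a comparison of tangent spaces shows that its orbits in $\OO_u^{T'}$ are open. By induction, $Y''$ is rationally smooth. Thus $\omega_{Y'}$ is a shifted constant sheaf on each component, and $\epsilon$ is multiplication by a localised cohomology class. That class is a unit because the multiplication is bijective. Hence $\epsilon$ is an isomorphism.

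Let $K$ be the cone of $ba$. We have shown that the annihilator of $\id_K$ in $H_T^*$ has no zero except possibly the origin. It thus contains a power of $\zeta$. Since $H$ is connected, $\operatorname{End}_H^*(K)$ embeds in $\operatorname{End}_T^*(K)$, and the lemma follows.
\end{proof}

We obtain an idempotent
\[
e=a(ba)^{-1}b\in\operatorname{End}_H^*(\I)[\zeta^{-1}]
\]
of degree zero, compatibly for all $\zeta$. Let $\Theta\in\B$, let $T'\ne1$ be a torus in $H$, and let $Z$ be a $T'$-stable fibre of some $\pi_J$, possibly a point. The module $M=H_{T'}^*(Z,\Theta\I)$ is free over $H_{T'}^*$, with reduction $H^*(Z,\Theta\I)$. The elements $\zeta$ have no common zero in $\operatorname{Lie}T'$ except the origin. So $e$ acts on $M$ by a matrix of rational functions which are regular away from the origin. Call $M$ {\em stable} if $eM\subseteq M$. This is automatic if $\dim T'\ge2$.

For large $i$, $\zeta^ie$ is an actual morphism. Hence $e$ commutes with all maps between such modules that are natural in the complex. These include restrictions to smaller fibres and to smaller nontrivial tori, cup products, conjugations by $H$, the maps in \eqref{eq:U} and \eqref{eq:T}, and the maps induced by morphisms in $\B$. If such a map has a stable source, its kernel is stable. If it is also surjective, its target is stable.

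For a non-full pair $p$ at $y$, let $\Gamma_p(E)$ be the $p$-isotypic part of $H_{T_y}^*(y,E)$. Call $p$ {\em stable} if $\Gamma_p(\Theta\I)$ is stable for all $\Theta\in\B$.

\begin{lemma}\label{le:stable}
Every non-full pair is stable.
\end{lemma}
\begin{proof}
Let $\N$ be the set of non-full pairs that are not stable. All of them have $r=1$. Write $E=\Theta\I$, with $\Theta\in\B$ arbitrary.

\smallskip
{\sf Step 1.} {\em If $p\in\N$ is upper on a line of type T or N, then it is ramified. Every partner of an element of $\N$ belongs to $\N$.}

In the first situation the lower points have $r=2$. If $p$ were unramified, \eqref{eq:T} would exhibit $\Gamma_p(E)$ as a quotient of a stable module.

Now let $p'$ be a stable partner of $p$. Then $\Gamma_{p'}(\Theta_sE)$ is stable, and it is an isotypic part of the equivariant cohomology of $E$ on the line. In type U, both ends of the corresponding part of \eqref{eq:U} are then stable, so $p$ is stable. In type T the upper orbit is full. By Lemma \ref{le:transport} and the case of type U, we may assume that the line is basic. Then $\Gamma_{p'}(\Theta_sE)\to\Gamma_p(E)$ is surjective, by Lemma \ref{le:visible}(iv) and Nakayama's lemma. Again $p$ is stable.

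\smallskip
{\sf Step 2.} {\em The trivial pair at some $x_0\in X^T$ is stable.}

Choose a cocharacter of $T$ whose fixed point set is $X^T$. Let $Z_0$ be the component of $X^T$ whose attracting set $X^+$ is open. The complex $E|_{Z_0}$ is a hyperbolic localisation of $E$, so it is pure and semisimple \cite{braden}. By contraction, $H^*(X^+,E)=H^*(Z_0,E)$, which is pure. The next term in the exact sequence, $H^{i+1}_{X\setminus X^+}(X,E)$, has weights at least $i+1$. So $H^i(X,E)\to H^i(Z_0,E)$ is surjective for all $i$.

For a general point $x_0\in Z_0$, with trivial pair $p$, the space $E_p$ lies in the stalk of the constant summands of $E|_{Z_0}$. Hence $H_T^*(X,E)\to\Gamma_p(E)$ is surjective. It remains to see that $H_T^*(X,\Theta\I)$ is stable. The morphism $ba$ is bijective on $H_T^*(X,-)$. By the projective bundle formula, so is $\Theta(ba)$ when $\Theta$ is a product of the $\Theta_s$, and therefore for all $\Theta\in\B$. Thus $e$ acts on $H_T^*(X,\Theta\I)$ without denominators.

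\smallskip
{\sf Step 3.} {\em No trivial pair belongs to $\N$.}

Suppose the trivial pair at $y$ does. We may assume $T_y\subseteq T$. Some maximal torus of $G$ contains $T_y$ and fixes both $y$ and $x_0$. So there is a gallery of $T_y$-fixed points from $y$ to $x_0$. Suppose the trivial pair at one of its points is in $\N$, and consider the line to the next point. If it has type T or N, the present point is lower by Step 1. The next point is then lower too, since the upper points are full. In every type, the next trivial pair therefore equals the present one or is its partner. By Step 1 we stay in $\N$ until we reach $x_0$, contradicting Step 2.

\smallskip
{\sf Step 4.} Consider the complexes $E'$ such that $\Gamma_p(E')$ is torsion for all $p\in\N$. By Step 3, $\C_Y$ is one of them. We claim that $\Theta_s$ preserves this class. If $p\in\N$ is $s$-ramified, then $\Gamma_p(\Theta_sE')=0$. In types G and U, $\Gamma_p(\Theta_sE')$ sits in a long exact sequence with shifts of modules $\Gamma_{p'}(E')$, where $p'$ is $p$ or its partner. If $p$ is lower of type T or N, the same holds modulo torsion, since $T_y$ has no fixed point in $\Lambda^\circ$. By Step 1, these cases are exhaustive and prove the claim.

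So $\Gamma_p(\Theta\C_Y)$ is torsion for all $p\in\N$ and $\Theta\in\B$. Since $e$ factors through $\C_Y$, it acts as zero on $\Gamma_p(\Theta\I)$. But then $p$ is stable. Hence $\N$ is empty.
\end{proof}

Suppose that the stabiliser in $H$ of a fibre $Z$ of $\pi_J$ has a maximal torus $T'\ne1$. This torus fixes some $y\in Z$, and it is maximal in $H_y$. By Lemma \ref{le:stable}, $H_{T'}^*(Z,\Theta\I)=H_{T'}^*(y,\Theta_J\Theta\I)$ is stable. So $e$ acts on the ordinary cohomology $H^*(Z,\Theta\I)$. By restriction and conjugacy, every nontrivial torus stabilising $Z$ gives the same action. This action commutes with $H^*(Z)$ and with the stabiliser of $Z$. In particular, $e$ acts on $(\Theta\I)_p$ for all non-full $p$.

\begin{lemma}\label{le:character}
There are idempotent actions of $e$ on the spaces $(\Theta\I)_p$, for full $p$ as well, which are natural in $\Theta\in\B$ and have the following properties.
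\begin{itemize}
\item[(i)] If no nontrivial torus in $H$ stabilises $Z(p^\circ)$, then $e=0$ on $(\Theta\I)_p$. Otherwise, if $p$ is visible, $H^*(Z(p^\circ),\Theta\I)\to(\Theta\I)_p$ commutes with $e$.
\item[(ii)] Let $c(\Theta)\in\M$ have as coordinates the graded dimensions of the spaces $e(\Theta\I)_p$, for all pairs $p$. Then $c(\Theta)=[\Theta]\,c(\id)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $E=\Theta\I$. We first construct the actions, starting on $\OO_o$. Let $Z=Z(p^\circ)$ and $y\in Z\cap\OO_o$. If no nontrivial torus stabilises $Z$, put $e=0$ on $E_{p^\circ}$. Otherwise $e$ acts on $H^*(Z,E)$. Decomposing $E|_Z$ into shifted simple perverse sheaves, we see that the kernel of $H^*(Z,E)\to E_y$ is the annihilator of the class of a point in $H^*(Z)$. So $e$ descends to the image. The image contains $E_{p^\circ}$, and $e$ commutes with $H_y$. This defines $e$ on $E_{p^\circ}$.

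For a full pair $p$ on $x\cdot o$, descend from $p^\circ$ along a fixed reduced word of $x$. At a step from $p_1$ to its lower partner $p_0$, the sequence \eqref{eq:U} gives
\[
E_{p_0}=\operatorname{coker}\bigl(E_{p_1}[-2]\to(\Theta_sE)_{p_1}\bigr).
\]
This map comes from a morphism in $\B$, so it commutes with $e$, and $e$ acts on the cokernel. Property (i) follows by the induction used for Lemma \ref{le:visible}(ii).

By naturality, $c$ extends to a linear map from the Hecke algebra to $\M$. Since $h_s+1-q=qh_s^{-1}$, the construction gives
\begin{equation}\label{eq:c}
c(h_xh)_p=q^{\ell(x)}c(h)_{p^\circ}
\end{equation}
for all $h$ and all full $p$ on $x\cdot o$. For (ii) we must check that $c(h_sh)_p=(h_sc(h))_p$ for each $s$-line $\Lambda$ and each pair $p$ on an orbit meeting it.

\smallskip
{\sf Case 1.} The upper orbit is not full. Then \eqref{eq:U} or \eqref{eq:T} is the reduction of a $T_{y_1}$-equivariant sequence of stable modules. Its maps commute with $e$. Taking images of $e$, and then graded dimensions of isotypic parts, gives the relation.

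\smallskip
{\sf Case 2.} The line has type U and consists of full points. For partners $p_0,p_1$, equation \eqref{eq:c} gives $c(h_sh)_{p_0}=q\,c(h)_{p_1}$. This is the relation at $p_0$. Replace $h$ by $h_sh$ and use the quadratic relation to get the one at $p_1$.

\smallskip
{\sf Case 3.} The line is basic. As in Case 1, it suffices to show that $e$ acts on the sequence \eqref{eq:T}. There are two actions on $H^*(\Lambda,E)$, one as $(\Theta_sE)_{y_0}$ and one as $(\Theta_sE)_{y_1}$. Let $p$ be an unramified upper pair. By Lemma \ref{le:visible}, we may take $Z=Z(p^\circ)\supseteq\Lambda$, so that $T_{y_0}\ne1$ stabilises $Z$. The surjection $H^*(Z,\Theta_sE)\to(\Theta_sE)_p$ commutes with both actions. Hence they agree.

The first two maps in \eqref{eq:T}, and the restriction $H^*(\Lambda,E)\to E_{y_1}$, are induced by morphisms in $\B$. So they commute with $e$. By Lemma \ref{le:visible}(iv), the two generisation maps then do so as well.

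\smallskip
{\sf Case 4.} The line is any other line of type T or N with full upper orbit. Take $z$ and $s'$ from Lemma \ref{le:transport}. Cases 1 and 2 give $c(h_zh)_p=q^{\ell(z)}c(h)_{p'}$. By \eqref{eq:transport}, this says that $c(h_zh)$ and $h_zc(h)$ agree at all pairs on $\Lambda$. Using Case 3, we get
\[
c(h_sh_zh)_p=q^{\ell(z)}c(h_{s'}h)_{p'}=q^{\ell(z)}\bigl(h_{s'}c(h)\bigr)_{p'}
=\bigl(h_sh_zc(h)\bigr)_p=\bigl(h_sc(h_zh)\bigr)_p.
\]
Since $h_z$ is invertible, this is the required relation.
\end{proof}

\begin{lemma}\label{le:identity}
The idempotent $e$ is the identity on $\I_p$ for every pair $p$.
\end{lemma}
\begin{proof}
Put $m=\ch(\I)-c(\id)$. Its coordinates are the graded dimensions of the spaces $(1-e)\I_p$. The class $a(1)\in H^0(X,\I)$ is fixed by $e$, and it spans the stalks on $\OO_w$. Restriction to such a stalk commutes with $e$. If $\OO_w$ is full, this is Lemma \ref{le:character}(i), because a trivial pair has $Z(p^\circ)=X$. So $m$ vanishes on $\OO_w$.

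Suppose $m\ne0$. Choose $u<w$ with $l(u)$ maximal such that $m$ is nonzero on $\OO_u$, and put $n=d-l(u)$. Let $s_1,\dots,s_t$ raise $\OO_u$ successively to $\OO_o$, and let $\Theta=\Theta_{s_t}\cdots\Theta_{s_1}$. By the last remark of Section \ref{se:hecke}, each coordinate of $[\Theta]m$ on $\OO_o$ is a nonnegative integral combination of coordinates of $m$ on orbits of dimension $l(u)$. At least one of them is nonzero. By the support condition for $\I$, it has degree less than $n/2$ in $q$.

By Lemma \ref{le:character}(ii), this coordinate is the graded dimension of $(1-e)(\Theta\I)_p$ for a pair $p$ on $\OO_o$. For $y\in\OO_o$, the stalk $(\Theta\I)_y$ is the intersection cohomology of the variety of galleries of type $(s_1,\dots,s_t)$ from $Y$ to $y$. This is a projective variety of pure dimension $n$. An ample class on $X^{t+1}$ acts on the stalk through a morphism $\Theta\to\Theta[2]$ in $\B$, so it commutes with $e$ and with $H_y$. By the hard Lefschetz theorem, our coordinate is symmetric about $q^{n/2}$. This is a contradiction.
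\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:PD}]
Let $y\in Y$ be non-full. By Lemma \ref{le:identity}, $e$ is the identity on $H^*_{T_y}(y,\I)$. After localisation it factors through the stalk of $\C_Y$, so $\I_y=\C$. Thus the following hold for $\Theta=\id$: the stalks of $\Theta C$ are even, they vanish at non-full points, and $\Theta\I\to\Theta C$ is surjective on stalks.

Assume these three properties for some $\Theta\in\B$. On a line $\Lambda$ of type T or N, the lower points are not full. Surjectivity of the last map in \eqref{eq:T} passes from $\Theta\I$ to $\Theta C$. Hence
\begin{equation}\label{eq:vanish}
(\Theta C)_p=0\quad\text{if $p$ is an unramified upper pair of type T or N.}
\end{equation}
It follows that $H^*(\Lambda,\Theta C)=0$ on such lines. On lines of type G or U, the sequence \eqref{eq:U} is exact for $\Theta C$, by evenness. So the three properties pass to $\Theta_s\Theta$. Together with \eqref{eq:vanish}, they therefore hold for all products of the $\Theta_s$. By \eqref{eq:U}, if $(\Theta C)_p\ne0$ and $p'$ is the partner of $p$ on an $s$-line of type U, then $(\Theta_s\Theta C)_{p'}\ne0$.

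Now suppose $C_p\ne0$. Then $p$ is full, and $e\ne0$ on $\I_p$. By Lemma \ref{le:character}(i), a nontrivial torus stabilises $Z(p^\circ)$, so this fibre contains a non-full point. Follow a gallery inside $Z(p^\circ)$ from $\OO_o$ until it first reaches a non-full point. This gives a chain of partners of type U from $p^\circ$, and hence from $p$, to an upper pair on a line of type T or N in $Z(p^\circ)$. That pair is unramified by Lemma \ref{le:visible}(i). This contradicts \eqref{eq:vanish}. Thus $C=0$.
\end{proof}

We can now collect the results.

\begin{theorem}\label{th:main}
Let $H$ be any connected spherical subgroup of $G$, and let $w\in V$. The inequality \eqref{eq:main} holds, and the following are equivalent:
\begin{itemize}
\item[(i)] $\COO{w}$ is rationally smooth.
\item[(ii)] $F_w(q)=q^{\rho(w)}F_w(q^{-1})$; that is, the virtual Poincar\'e polynomial of $\COO{w}$ is palindromic.
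\item[(iii)] Every vertex $u$ of $\BG(w)$ with $k(u)=0$ has degree $\rho(w)$.
\item[(iv)] Equality holds in \eqref{eq:main}.
\item[(v)] $\COO{w}$ satisfies Poincar\'e duality.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (i) implies (ii) by duality and Lemma \ref{le:orbit}. It implies (iii) by Theorem \ref{th:local}. Condition (iv) says that $2F_w'(1)=\rho(w)F_w(1)$. This follows from (ii) by differentiation, and from (iii) by \eqref{eq:average}. The inequality and the implication (iv) $\Rightarrow$ (v) are Theorem \ref{th:inequality}. Finally, (v) $\Rightarrow$ (i) is Proposition \ref{pr:PD}.
\end{proof}

\begin{remark}\label{re:disconnected}
If $H$ is disconnected, an orbit closure $Y$ is an equidimensional union of $H^\circ$-orbit closures. Define $F_w$ and both sides of \eqref{eq:main} by summing over the $H^\circ$-orbits in $Y$. The proof of Theorem \ref{th:inequality} does not use irreducibility. By the socle argument in Lemma \ref{le:invert}, Poincar\'e duality forces each connected component of $Y$ to be irreducible. So \eqref{eq:main} still holds, and (i), (ii), (iv) and (v) remain equivalent.
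\end{remark}

Here are three examples outside the scope of \cite{CP,hultman}.

For $\mathrm{SO}_4\subset\mathrm{SL}_4$, consider the flags $V_1\subset V_2\subset V_3$ such that the quadratic form is degenerate on $V_2$. This divisor has $\rho(w)=3$. It contains four orbits with $k=0$, for which $\rho=0,0,1,1$, and four orbits with $k=1$. Both sides of \eqref{eq:main} equal $8$, so it is rationally smooth.

For $\mathrm{GL}_2\times\mathrm{GL}_2\subset\mathrm{GL}_4$, the divisor indexed by the clan $1212$ has $\rho(w)=3$. It contains six orbits with $k=0$, all with $\rho=0$, and ten with $k=1$. Since $18<20$, it is not rationally smooth.

Lastly, let $H\subset\mathrm{SL}_2^n$, $n\ge2$, act on $(\mathbb{P}^1)^n$ by $z_i\mapsto tz_i+c_i$, where $\sum c_i=0$. This example is taken from \cite{brion01}. The closure of the hyperplane $\sum z_i=0$ has $F_w(q)=q^{n-1}+\sum_{j\ge2}\binom njq^{n-j}$. It is rationally smooth if and only if $n\le3$.

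\section{Sufficiency of the torus fixed points}\label{se:fixed}
Brion's criterion \cite{brion99} for rational smoothness at an attractive fixed point has three conditions. Two concern the subtori of codimension one. The third requires a punctured neighbourhood to be rationally smooth already. For an orbit closure in $X$, the third condition can be dropped if the other two hold everywhere. Note that $X^T$ is finite for every symmetric subgroup.

\begin{corollary}\label{co:brion}
Suppose that $X^T$ is finite. Then $Y=\COO{w}$ is rationally smooth if and only if $Y^{T'}$ is rationally smooth for every subtorus $T'\subset T$ of codimension one, and
\[
\sum_{T'}\dim_xY^{T'}=\dim Y\qquad\text{for all }x\in Y^T.
\]
\end{corollary}
\begin{proof}
Both conditions hold for any rationally smooth irreducible $T$-variety with isolated fixed points \cite{brion99}. Conversely, let $N_A$ denote the virtual Poincar\'e polynomial of $A$. We have $N_Y(1)=|Y^T|$. The points of $Y$ whose $T$-orbit has dimension at least two can be divided into finitely many pieces, each a product with a torus of dimension at least two. Their contribution to $N_Y$ vanishes to second order at $q=1$. Hence
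\begin{equation}\label{eq:curves}
N_Y'(1)=\sum_{T'}N_{Y^{T'}}'(1).
\end{equation}
Duality on each component of $Y^{T'}$ gives $2N_{Y^{T'}}'(1)=\sum_{x\in Y^T}\dim_xY^{T'}$. So $2N_Y'(1)=\dim Y\cdot N_Y(1)$. Since $N_Y=P_HF_w$, this is condition (iv) of Theorem \ref{th:main}.
\end{proof}

If $T$ is a maximal torus of $G$, then $Y$ contains finitely many irreducible $T$-stable curves. Each is a projective line joining two fixed points. They are the edges of an unweighted graph on $Y^T$. For a Schubert variety this is the classical Bruhat graph, and the theorem of Carrell and Peterson carries over unchanged.

\begin{corollary}\label{co:curves}
Suppose that $H$ contains a maximal torus of $G$. Then $Y=\COO{w}$ is rationally smooth if and only if each point of $Y^T$ lies on exactly $\dim Y$ irreducible $T$-stable curves in $Y$.
\end{corollary}
\begin{proof}
By \eqref{eq:curves}, the number of curves is $N_Y'(1)$. Condition (iv) of Theorem \ref{th:main} therefore says that the average degree of the graph is $\dim Y$. Every degree is at least $\dim Y$ \cite{CP}, so this holds exactly when all degrees equal $\dim Y$.
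\end{proof}

\end{document}
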